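\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}

\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Alt}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Arboreous formations which are not locally extensible]{Arboreous formations which are not locally extensible: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E18, 20D10, 20F65, 05C25}
\keywords{formation of finite groups, Cayley graph, Gasch\"utz extension, alternating group}

\begin{abstract}
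Auinger and Bors proved that there are arboreous formations which are not freely indexed, and solvable formations which are arboreous and freely indexed but not locally extensible. Both results are derived, for the same formations, from one lemma on cuts in finite Cayley graphs. Neither Jordan's theorem on primitive groups nor Gasch\"utz's theorems on relation modules and on lifting generators are used.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Ribes and Zalesski\u\i\ \cite{RZ}, products of finitely generated subgroups of a free group are closed in the profinite topology. Auinger and Steinberg \cite{AS} traced this to a tree-like behavior of profinite Cayley graphs and obtained the corresponding theorem for all \emph{arboreous} varieties of finite groups. Auinger \cite{A17} extended the theory to formations, showed that \emph{locally extensible} formations are arboreous, and asked whether there are others. Auinger and Bors \cite{AB} gave two answers, which together make up the main theorem of their paper. First, every formation containing infinitely many alternating groups is arboreous, and such a formation need not be \emph{freely indexed}. Second, every sequence of distinct primes determines a formation of solvable groups which is arboreous and freely indexed, yet not locally extensible. The purpose of this paper is to give short proofs of both statements (Corollary~\ref{nonsolvable} and Theorem~\ref{solvable}).

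The proof of the first statement in \cite{AB} classifies the maximal constellations of a Cayley graph, builds an automaton for each, and links these together. The resulting automaton is then completed to a primitive permutation group, to which Jordan's theorem applies. Alternating completions have also been obtained by Wilton \cite{W}, in prime degrees, and by Buran \cite{B}, in all large degrees by a probabilistic argument; these too rest on theorems of Jordan. In Section~\ref{sec:nonsolvable} the automaton is a Cayley graph with one vertex deleted, and the completion contains an explicit $3$-cycle from which all others are obtained directly.

For the second statement, Auinger and Bors iterate the Gasch\"utz extension modulo its center. They prove by a geometric argument that three steps dissolve all constellations, and use Gasch\"utz's structure theorem to control abelian quotients. They then establish a universal mapping property in order to see that the quotients of their groups constitute a formation. In Section~\ref{sec:solvable} constellations are dissolved by comparing two ranks, which also shows that two steps suffice for groups of order at least three. The formation is defined by conditions on normal series. Its closure properties then follow from the theorems of Jordan--H\"older and Maschke.

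Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:geometry} contains the definitions and the lemma common to both proofs. No result of \cite{AB} is assumed, and no profinite groups are needed.

\section{Preliminaries}\label{sec:prelim}

\subsection{$A$-generated groups and $A$-labeled graphs}
Let $A$ be a finite alphabet of size $t\ge2$, and let $F$ be the free group on $A$. All groups other than free groups are finite. A \emph{formation} is a class of groups closed under quotients and finite subdirect products. The \emph{rank} $d(L)$ is the least number of generators of a group $L$. For $N\le L$, Schreier's formula gives
\begin{equation}\label{schreier}
d(N)-1\le [L:N]\,(d(L)-1).
\end{equation}

An \emph{$A$-generated group} is a group $G$ together with an epimorphism $F\to G$, $w\mapsto[w]_G$. We write $H\onto G$ for the morphism $[w]_H\mapsto[w]_G$, if it exists, and $G\times_AH$ for the image of $F$ in $G\times H$. A class of $A$-generated groups closed under quotients and under $\times_A$ is a \emph{$PQ$-category}. An example is the class $\fF_A$ of $A$-generated members of a formation~$\fF$.

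The \emph{Cayley graph} $\Gamma(G)$ has vertex set $G$ and edge set $E(G)=G\times A$, the edge $e=(g,a)$ leading from $\iota e=g$ to $\tau e=g[a]_G$. Paths may traverse edges in either direction, and $\pi_g^G(w)$ is the path starting at $g$ with label $w$. The group $G$ acts on $\Gamma(G)$ by left multiplication. A morphism $H\onto G$ induces a covering $\Gamma(H)\to\Gamma(G)$.

An \emph{inverse automaton} is a finite $A$-labeled graph in which every letter induces a partial injection of the vertex set, acting on the right. It is \emph{complete} if all these maps are permutations; they then generate its \emph{transition group}, an $A$-generated group. A \emph{completion} of an inverse automaton is a complete one containing it as a subgraph.

\subsection{Universal extensions}\label{sec:ext}
Let $G$ be $A$-generated and let $R=\ker(F\to G)$. This is the fundamental group of $\Gamma(G)$ at $1$, and is free of rank $(t-1)|G|+1$. For a finite simple group $S$ let $R(S)$ be the intersection of the kernels of all epimorphisms $R\to S$, and put $G^{A,S}=F/R(S)$. (Such epimorphisms exist because finite simple groups are $2$-generated \cite{AG}. This fact serves only to keep the definition from degenerating.)

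For $S$ cyclic of prime order $p$ we get the \emph{Gasch\"utz extension} $G^{\ZZ/p}=F/R^p[R,R]$ of \cite{G}. We recall its usual description. Let $c_G(w)\in\FF_p[E(G)]$ be the signed sum of the edges traversed by $\pi_1^G(w)$. The corresponding sum for $\pi_g^G(w)$ is $g\,c_G(w)$, so
\[
c_G(uv)=c_G(u)+[u]_G\,c_G(v).
\]
The map $c_G$ identifies $R/R^p[R,R]$ with $M=H_1(\Gamma(G),\FF_p)$, the kernel of the boundary map $e\mapsto\tau e-\iota e$ on $\FF_p[E(G)]$. Thus $M$ is the kernel of $G^{\ZZ/p}\onto G$, it has dimension $(t-1)|G|+1$, and conjugation on $M$ is left multiplication by $G$. Two words $u,v$ have the same value in $G^{\ZZ/p}$ if and only if $[u]_G=[v]_G$ and $c_G(u)=c_G(v)$.

The space $Z$ of $G$-fixed vectors in $\FF_p[E(G)]$ has as a basis the $t$ vectors $\sum_{g\in G}(g,a)$, $a\in A$. These have boundary zero, so $Z\le M$. We put
\[
G^{[p]}=G^{\ZZ/p}/Z .
\]
The kernel of $G^{[p]}\onto G$ is $M/Z$, whence
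\begin{equation}\label{rank}
d\big(\ker(G^{[p]}\onto G)\big)=(t-1)(|G|-1).
\end{equation}
Two words $u,v$ have the same value in $G^{[p]}$ if and only if $[u]_G=[v]_G$ and $c_G(u)-c_G(v)$ is fixed by $G$.

\section{Constellations and geometry of Cayley graphs}\label{sec:geometry}

The definitions in this section are those of \cite{A17,AB}.

\subsection{Dissolving constellations}
\begin{Def}
A \emph{constellation} of an $A$-generated group $G$ is a triple $(\Xi,g,\Theta)$, where $\Xi$ and $\Theta$ are connected subgraphs of $\Gamma(G)$ and the vertices $1$ and $g$ lie in distinct components of $\Xi\cap\Theta$. A pair of words $(u,v)$ \emph{belongs to} it if
\[
[u]_G=[v]_G=g,\qquad \pi_1^G(u)\subseteq\Xi,\qquad \pi_1^G(v)\subseteq\Theta .
\]
An $A$-generated group $H$ is a \emph{predissolver} of $G$ if $[u]_H\ne[v]_H$ for every pair belonging to a constellation of $G$. It is a \emph{dissolver} if also $H\onto G$.
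\end{Def}

If $H$ is a predissolver of $G$, then $H\times_AG$ is a dissolver.

For $H=G$, the following lemma is the known fact that $G^{\ZZ/p}$ is a dissolver of $G$ \cite{AS,A17}. The method of counting crossings of a cut comes from \cite{A04,A17}. In \cite{AB} the whole cut is lifted to $\Gamma(H)$. Here we cut around a single component in $\Gamma(H)$, which gives the second assertion.

\begin{Lemma}\label{cut}
Let $(u,v)$ belong to a constellation $(\Xi,g,\Theta)$ of $G$, and let $\Omega$ be the component of $1$ in $\Xi\cap\Theta$. Let $H\onto G$ have kernel $L$, let $p$ be a prime, and put $c=c_H(u)-c_H(v)\in\FF_p[E(H)]$. Then $c\ne0$. If $L$ fixes $c$, then $L$ is a quotient of the fundamental group of $\Omega$.
\end{Lemma}

\begin{proof}
Let $\chi:H\to\FF_p$ be the characteristic function of
\[
D=\{[w]_H\mid \pi_1^G(w)\subseteq\Omega\}.
\]
Define a linear form $\lambda$ on $\FF_p[E(H)]$ by
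\[
\lambda(e)=\begin{cases}\chi(\iota e)-\chi(\tau e)&\text{if $e$ lies over an edge of $\Xi$,}\\ 0&\text{otherwise.}\end{cases}
\]
An edge over $\Xi\cap\Theta$ has both ends or neither end in $D$. Hence $\lambda$ vanishes on all edges over $\Theta$.

Let $l\in L$. The path $\pi_l^H(v)$ lies over $\Theta$, so $\lambda(l\,c_H(v))=0$. The path $\pi_l^H(u)$ lies over $\Xi$, so the sum $\lambda(l\,c_H(u))$ telescopes to $\chi(l)-\chi(l[u]_H)$. The last term is zero because $l[u]_H$ lies over $g\notin\Omega$. Therefore
\[
\lambda(lc)=\chi(l)\qquad\text{for all } l\in L.
\]
Taking $l=1$ gives $\lambda(c)=1$, so $c\ne0$. If $L$ fixes $c$, it follows that $L\subseteq D$. This says that evaluation in $H$ maps the labels of the closed paths at $1$ in $\Omega$ onto~$L$.
\end{proof}

\subsection{Four properties of a $PQ$-category}
\begin{Def}\label{four}
A $PQ$-category $\fN$ is
\begin{enumerate}
\item \emph{locally extensible} if for each $G\in\fN$ there is a finite simple group $S$ with $G^{A,S}\in\fN$;
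\item \emph{freely indexed} if for each $G\in\fN$ there is $H\in\fN$ with $H\onto G$ and $d(\ker(H\onto G))=(t-1)|G|+1$;
\item \emph{arboreous} if each $G\in\fN$ has a predissolver in $\fN$;
\item \emph{Hall} if for each $G\in\fN$ there is $H\in\fN$ such that $[w]_H\ne[a]_H$ whenever $a\in A\cup A^{-1}$ and $\pi_1^G(w)$ is a path to $[a]_G$ avoiding the edge of $\pi_1^G(a)$.
\end{enumerate}
A formation $\fF$ has one of these properties if $\fF_A$ has it for every finite alphabet $A$ with $|A|\ge2$.
\end{Def}

Property (2) goes back to Lubotzky and van den Dries \cite{LD}. For the meaning of (3) and (4) in terms of profinite topologies see \cite[Section 3]{AB}. The next two implications are known \cite{AS06,A17}, and we include their proofs for completeness.

\begin{Prop}\label{implications}
\begin{enumerate}
\item A locally extensible $PQ$-category is freely indexed.
\item An arboreous $PQ$-category is Hall, provided it has a member in which no letter has value $1$.
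\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $r=d(R)$, with $R$ as in Subsection~\ref{sec:ext}, and let $s_k$ be the number of generating $k$-tuples of $S$. The $r$-generated group $R/R(S)$ has $s_r$ epimorphisms onto $S$. Since $s_r>0$ and $s_r\ge|S|s_{r-1}$, we have $s_r>s_{r-1}$. So $R/R(S)$ cannot be generated by $r-1$ elements.

(2) Given $G$, choose a member $K\onto G$ in which no letter has value $1$, and a member $H$ which is a dissolver of $K$. Suppose that $[w]_H=[a]_H$, with $w,a$ as in Definition~\ref{four}(4). The subgraphs spanned by $\pi_1^K(w)$ and $\pi_1^K(a)$ then meet in just the two vertices $1$ and $[a]_K$. So $(w,a)$ belongs to a constellation of $K$, a contradiction.
\end{proof}

\section{Non-solvable formations}\label{sec:nonsolvable}

We shall show that all sufficiently large alternating groups $\Alt_n$ are predissolvers of a given group. As in \cite{AB}, the plan goes back to Ash \cite{Ash}: separate the words in an incomplete automaton, then complete it. We begin with the completion. It keeps the cycle of prime length and the path of variable length from \cite{AB}, and corrects signs by a local change, as in \cite{W}. The cycle and the path now meet in only one vertex, so that the classical commutator trick yields a $3$-cycle.

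\begin{Thm}\label{completion}
Let $\cA$ be a connected incomplete inverse automaton with $m$ vertices, and let $q>m$ be an odd prime. For each $n\ge m+q+2$, some completion of $\cA$ with $n$ vertices has transition group $\Alt_n$.
\end{Thm}

\begin{proof}
Add edges to $\cA$ until every letter permutes its $m$ vertices. Choose one of the added edges, say $s\to s'$ with label $a$, and a letter $b\ne a$. Take new vertices $x_1,\dots,x_q,y_1,\dots,y_r$, where $r=n-m-q\ge2$. Replace the chosen edge by the path
\[
s\xrightarrow{a}x_1\xrightarrow{a}y_1\xrightarrow{a}\cdots\xrightarrow{a}y_r\xrightarrow{a}s',
\]
and let $b$ act on the $x_i$ as the cycle $\xi=(x_1\,x_2\,\dots\,x_q)$. Let each letter fix the new vertices at which it is still undefined. Finally, multiply $b$ by $(y_1\,y_2)$ if it is odd, and multiply each other letter which is odd by $(x_2\,x_3)$. This last step changes only loops at new vertices. We obtain a connected completion of $\cA$, whose transition group $T$ is a transitive subgroup of $\Alt_n$.

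All cycles of $b$ other than $\xi$ are shorter than the prime $q$, so $\xi$ is a power of $b$. The permutation $a^2$ sends $x_1$ to $y_2$ and fixes $x_2,\dots,x_q$. Hence $T$ contains
\[
a^{-2}\xi a^2\xi^{-1}=(y_2\,x_2\,\dots\,x_q)\,\xi^{-1}=(y_2\,x_1\,x_q).
\]

Write $x\sim y$ if $x=y$ or some $3$-cycle in $T$ moves both $x$ and $y$. Two $3$-cycles with a common point generate the alternating group on the three, four or five points which they move. So if $x,y,z$ are distinct and $x\sim y\sim z$, then $(x\,y\,z)\in T$. In particular $\sim$ is an equivalence relation, and $T$ permutes its classes. The class $X$ of $x_1$ contains both $x_q$ and $x_qb$. It is therefore stable under $b$, and contains all $x_i$. Every other letter sends $x_2$ to $x_2$ or $x_3$, and so also stabilizes $X$. By transitivity $X$ is the whole vertex set. Thus $T$ contains all $3$-cycles.
\end{proof}

\begin{Rmk}
In \cite[Theorem 4.1]{AB}, $q$ is the least prime greater than $m$. The only case of that theorem not included above is $m=1$, $n=5$. For it, call the vertex $1$, let $a$ act as $(1\,2\,3\,4\,5)$ and let all other letters act as $(3\,4\,5)$.
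\end{Rmk}

One automaton now serves for all constellations at once.

\begin{Thm}\label{alternating}
Let $G$ be an $A$-generated group. For all sufficiently large $n$, the group $\Alt_n$ with suitable generators is a predissolver of $G$, and the dissolver $\Alt_n\times_AG$ maps onto $G$ with kernel $\Alt_n$.
\end{Thm}

\begin{proof}
Take $p=2$. The sum $z$ of all edges of $\Gamma(G)$ lies in $Z$, so it is a non-identity element of $G^{\ZZ/2}$. Delete the vertex $z$ and its incident edges from $\Gamma(G^{\ZZ/2})$, and let $\cA$ be the component of $1$ in what remains. As a proper subgraph of a connected Cayley graph, $\cA$ is an incomplete inverse automaton.

Let $(u,v)$ belong to a constellation $(\Xi,g,\Theta)$ of $G$. Each of $\Xi$ and $\Theta$ omits an edge of $\Gamma(G)$, since otherwise $\Xi\cap\Theta$ would be connected. So no prefix $w$ of $u$ or $v$ satisfies $c_G(w)=z$. Hence $u$ and $v$ label paths from $1$ inside $\cA$. These paths end at distinct vertices, since $c_G(u)\ne c_G(v)$ by Lemma~\ref{cut}. The transition group of every completion of $\cA$ is thus a predissolver of $G$, and Theorem~\ref{completion} applies.

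The kernel of $\Alt_n\times_AG\onto G$ is a normal subgroup of the simple group $\Alt_n$, and it is non-trivial once $|\Alt_n|>|G|$.
\end{proof}

\begin{Cor}\label{nonsolvable}
A formation containing infinitely many alternating groups is arboreous and Hall. If $I$ is an infinite set of integers $n\ge5$, the formation $\fF$ generated by $\{\Alt_n\mid n\in I\}$ is arboreous and Hall, but neither freely indexed nor locally extensible.
\end{Cor}

\begin{proof}
The first assertion follows from Theorem~\ref{alternating} and Proposition~\ref{implications}(2). Since its generators are non-abelian simple groups, $\fF$ consists of their finite direct products, and every normal subgroup of such a product is a direct factor. So if $H\onto G$ in $\fF_A$, the kernel is a quotient of $H$ and has rank at most $t$. For $G\ne1$ this is less than $(t-1)|G|+1$. Hence $\fF$ is not freely indexed, and by Proposition~\ref{implications}(1) it is not locally extensible.
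\end{proof}

\section{Solvable formations}\label{sec:solvable}

We first show that a $PQ$-category with enough extensions $G^{[p]}$ is freely indexed and arboreous. We then write down a formation which has these extensions. The idea of using $G^{[p]}$ for a sequence of distinct primes is due to Auinger and Bors.

\subsection{$PQ$-categories}
\begin{Thm}\label{large kernel}
Let $H\onto G$ have kernel $L$ with $d(L)>(t-1)|G|/2$. Then $H^{[p]}$ is a dissolver of $G$ for every prime $p$.
\end{Thm}

\begin{proof}
Suppose that $(u,v)$ belongs to a constellation $(\Xi,g,\Theta)$ of $G$, and that $u$ and $v$ have the same value in $H^{[p]}$. One of the components of $1$ and $g$ in $\Xi\cap\Theta$ has at most $|G|/2$ vertices. The pair $(u^{-1},v^{-1})$ belongs to $(g^{-1}\Xi,g^{-1},g^{-1}\Theta)$, where the roles of these components are exchanged. So we may assume that the component $\Omega$ of $1$ has $k\le|G|/2$ vertices.

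Not all of the $tk$ edges starting at these vertices lie in $\Omega$, for then $\Omega$ would be all of $\Gamma(G)$. Hence the fundamental group of $\Omega$ has rank at most $(tk-1)-k+1=(t-1)k$. But $c_H(u)-c_H(v)$ is fixed by $H$, so Lemma~\ref{cut} gives $d(L)\le(t-1)k$, a contradiction.
\end{proof}

Kernels of large rank are supplied by Schreier's formula, as in the proof of \cite[Theorem 5.15]{AB}. Let $K\onto G$, put $k=|K|/|G|$, and let $L$ be the kernel of $K^{[p]}\onto G$. The kernel of $K^{[p]}\onto K$ has index $k$ in $L$, and has rank $(t-1)(k|G|-1)$ by \eqref{rank}. Thus \eqref{schreier} gives
\begin{equation}\label{estimate}
d(L)\ge(t-1)|G|+1-\frac tk .
\end{equation}

\begin{Thm}\label{criterion}
Let $\fN$ be a $PQ$-category in which each member is a quotient of a non-trivial group $K$ with $K^{[p]}\in\fN$ for some prime $p$. Then $\fN$ is freely indexed, arboreous and Hall.
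\end{Thm}

\begin{proof}
Let $G\in\fN$. By \eqref{rank}, $|K^{[p]}|>|K|$ whenever $K\ne1$. Repeated use of the hypothesis therefore gives $K\onto G$ with $|K|>t|G|$ and $K^{[p]}\in\fN$ for some $p$. By \eqref{estimate}, the kernel $L$ of $K^{[p]}\onto G$ has rank at least $(t-1)|G|+1$. Equality holds because $L$ is a quotient of $\ker(F\to G)$. So $\fN$ is freely indexed.

Next choose $H\onto K^{[p]}$ with $H^{[q]}\in\fN$ for some prime $q$. The kernel of $H\onto G$ maps onto $L$, so $H^{[q]}$ is a dissolver of $G$ by Theorem~\ref{large kernel}. So $\fN$ is arboreous. Finally, no letter $a$ has value $1$ in $K^{[p]}$, since $K$ does not fix $c_K(a)=(1,a)$. Hence Proposition~\ref{implications}(2) applies.
\end{proof}

\begin{Rmk}
If $|G|\ge3$, then \eqref{rank} and Theorem~\ref{large kernel} show that $H=(G^{[p]})^{[q]}$ is a dissolver of $G$, for any primes $p,q$. This sharpens \cite[Theorem 5.8]{AB}, where a third step $H^{[r]}$ is taken. The remaining cases of that theorem also follow. The trivial group has no constellations. For $|G|=2$, the estimate \eqref{estimate} with $k=p^{t-1}\ge t$ shows that Theorem~\ref{large kernel} applies to $H\onto G$.
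\end{Rmk}

\subsection{Formations}
Fix a sequence $p_0,p_1,\dots$ of distinct primes. Let $\fF$ be the class of all groups $G$ with the following two properties.
\begin{enumerate}
\item[(i)] For some $n\ge0$ there are normal subgroups
\[
G=N_0\ge N_1\ge\dots\ge N_{n+1}=1
\]
such that each $N_i/N_{i+1}$ is an elementary abelian $p_i$-group, possibly trivial.
\item[(ii)] Every central chief factor of $G$ has order $p_0$.
\end{enumerate}

\begin{Thm}\label{solvable}
The class $\fF$ is a formation of solvable groups. It is freely indexed, arboreous and Hall, but not locally extensible.
\end{Thm}

\begin{proof}
Property (i) implies solvability, and passes to quotients, subgroups and finite direct products. Property (ii) passes to quotients. Suppose that $G/N$ and $G/N'$ satisfy (ii) and that $N\cap N'=1$. In a chief series of $G$ through $N$, the factors above $N$ are chief factors of $G/N$, and those below $N$ are $G$-isomorphic to chief factors of $G/N'$. By the Jordan--H\"older theorem, $G$ satisfies (ii). So $\fF$ is a formation.

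Let $K\in\fF_A$, take $n$ as in (i), and put $p=p_{n+1}$. Then $K^{[p]}$ satisfies (i). Form $M$ and $Z$ for $K$ as in Subsection~\ref{sec:ext}. Since $p\nmid|K|$, the $\FF_pK$-module $M$ is semisimple by Maschke's theorem. As $Z$ consists of all its fixed vectors, $M/Z$ has no trivial composition factor. Hence $K^{[p]}$ satisfies (ii) as well, and lies in $\fF$. Moreover, $\fF_A$ has a non-trivial member: the cyclic group $C$ of order $p_0$, with all letters sent to one generator. So Theorem~\ref{criterion} applies to $\fF_A$.

It remains to show that no $C^{A,S}$ lies in $\fF$. If $S$ is non-abelian, then $C^{A,S}$ is not solvable. If $S$ has prime order $p$, then the cyclic group of order $pp_0$ is an $A$-generated group mapping onto $C$ with kernel $S$, and so is a quotient of $C^{A,S}$. This cyclic group violates (i) if $p=p_0$, and violates (ii) if $p\ne p_0$.
\end{proof}

This completes the proof of the two existence theorems. We finally check that $\fF$ is the very formation of \cite[Corollary 5.21]{AB}. For each alphabet $A$ let $G_0=(\ZZ/p_0\ZZ)^A$, and let $G_n$ be the quotient of $G_{n-1}^{\ZZ/p_n}$ by its center. The formation of \cite{AB} consists of the quotients of all these groups.

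\begin{Prop}
We have $G_n=G_{n-1}^{[p_n]}$, and $\fF_A$ is the class of all quotients of the groups $G_n$.
\end{Prop}

\begin{proof}
In the notation of Subsection~\ref{sec:ext}, an element $g\ne1$ of $G$ fixes no edge of $\Gamma(G)$. Its fixed space in $\FF_p[E(G)]$ thus has dimension at most $t|G|/2<\dim M$. So $G$ acts faithfully on $M$. The center of $G^{\ZZ/p}$ therefore lies in $M$ and equals $Z$. This proves the first claim. By induction, the proof of Theorem~\ref{solvable} gives $G_n\in\fF$.

Conversely, let $H\in\fF_A$ have a series as in (i) with $N_{n+1}=1$. We show that $G_n\onto H$, which is clear for $n=0$. For $n>0$ we have $G_{n-1}\onto H/N_n$ by induction. Since $N_n$ is an elementary abelian $p_n$-group, $G_{n-1}^{\ZZ/p_n}\onto H$. The image of $Z$ is a central $p_n$-subgroup of $H$, and is trivial by (ii). Hence $G_n\onto H$.
\end{proof}

\end{document}
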